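\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\CA{\mathcal{A}}
\newcommand\CE{\mathcal{E}}
\newcommand\eps{\varepsilon}
\newcommand\al{\alpha}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Large deviations for the number of roots of random trigonometric polynomials on short arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a large deviation principle for the number of roots of a Bernoulli trigonometric polynomial of degree $n$ on any arc $I$ with $|I|\to0$ and $n|I|\to\infty$. The rate function is that of the Gaussian sinc process. The same principle holds for a general coefficient law on all such arcs if and only if the law is sharp sub-Gaussian. For the other laws with an exponential moment, it holds below the scale $|I|=n^{-1/2}$ and fails above it.
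\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a real random variable of mean zero and variance one, let $a_k,b_k$ be independent copies of it, and set
$$P_n(x)=\frac1{\sqrt n}\sum_{k=1}^n a_k\cos(kx)+b_k\sin(kx).$$
We write $N_n(I)$ for the number of roots of $P_n$ on an arc $I$, and $N_n$ for the number in a full period. Under mild assumptions $\E N_n\sim 2n/\sqrt3$ \cite{NV}, and on arcs of length $O(1/n)$ the roots behave like those of the \emph{sinc process}, the centered stationary Gaussian process with covariance $\sin t/t$ \cite{IKM}. For Gaussian $\xi$, Granville and Wigman \cite{GW} showed that the variance of $N_n$ is asymptotic to $c_G n$ and proved a central limit theorem. Do, Nguyen and Nguyen \cite{DNN}, extending \cite{BCP}, found how the constant depends on $\xi$.

\begin{theorem}[\cite{DNN}]
If $\xi$ has sufficiently many moments, then $\operatorname{Var}(N_n)/n\to c_G+\frac2{15}(\E\xi^4-3)$.
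\end{theorem}

At the exponential scale, Nguyen and Zeitouni \cite{NZ} proved the following; see \cite{ANW} for other ensembles.

\begin{theorem}[\cite{NZ}]
If $\xi$ is bounded or satisfies a logarithmic Sobolev inequality, there are $c,c'>0$ such that $\P(|N_n-\E N_n|\ge\eps n)\le e^{-c'\eps^9n}$ for $\eps\ge n^{-c}$.
\end{theorem}

For stationary Gaussian processes, exponential concentration is proved in \cite{BDFZ}, and the orders of magnitude of the overcrowding and undercrowding probabilities are found in \cite{FFP}. We will use one result of this kind.

\begin{theorem}[\cite{ABMO}]\label{thm:gap}
The sinc process has no zero in $[0,T]$ with probability at least $e^{-CT}$, for $T\ge1$.
\end{theorem}

These estimates do not give the exact exponential cost of a deviation, nor do they say how the cost depends on $\xi$. We address both questions on all scales strictly between $1/n$ and $1$. Following Guionnet and Husson \cite{GH}, call $\xi$ \emph{sharp sub-Gaussian} if
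\begin{equation}\label{eqn:sharp}
\E e^{t\xi}\le e^{t^2/2}\quad\text{for all }t\in\R.
\end{equation}
The $\pm1$ Bernoulli law, the uniform law and the Gaussian law are examples.

\begin{theorem}\label{thm:main}
There is a convex function $J:[0,\infty)\to[0,\infty]$, with compact level sets and vanishing only at $1/(\pi\sqrt3)$, for which the following holds. Let $I=I_n$ be any arcs with $|I|\to0$ and $n|I|\to\infty$.
\begin{enumerate}[(a)]
\item For every $\xi$ of mean zero and variance one, and every open $O\subset[0,\infty)$,
$$\liminf_{n\to\infty}\frac1{n|I|}\log\P\Big(\frac{N_n(I)}{n|I|}\in O\Big)\ge-\inf_OJ.$$
\item Assume either that
\begin{enumerate}[(H1)]
\item $\xi$ is sharp sub-Gaussian, or that
\item $\E e^{t|\xi|}<\infty$ for some $t>0$, and $n|I|^2\to0$.
\end{enumerate}
Then for every closed $F\subset[0,\infty)$,
$$\limsup_{n\to\infty}\frac1{n|I|}\log\P\Big(\frac{N_n(I)}{n|I|}\in F\Big)\le-\inf_FJ.$$
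\end{enumerate}
The function $J$ is also the rate function, at speed $T$, for the density of zeros of the sinc process in $[0,T]$.
\end{theorem}

In particular $J(0)<\infty$ by Theorem \ref{thm:gap}. For Bernoulli coefficients and any $0<x<1/(\pi\sqrt3)$ we get
$$\P\big(N_n(I)\le xn|I|\big)=e^{-(J(x)+o(1))n|I|},$$
and similarly for the upper tail in the interior of $\{J<\infty\}$. No arithmetic condition is placed on the position of the arc.

Our second result shows that both the condition \eqref{eqn:sharp} and the scale $n^{-1/2}$ are exact.

\begin{theorem}\label{thm:converse}
Assume that $\xi$ is not sharp sub-Gaussian. Then there is $c<J(0)$ such that, for arcs $I$ centered at $0$ with $|I|\to0$ and $n|I|^2\to\infty$, and for every $x>0$,
$$\liminf_{n\to\infty}\frac1{n|I|}\log\P\big(N_n(I)\le xn|I|\big)\ge-c.$$
Consequently the conclusion of Theorem \ref{thm:main}(b) fails.
\end{theorem}

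This covers every law with $\E\xi^3\ne0$ or $\E\xi^4>3$, bounded or not. The assumption $|I|\to0$ cannot be dropped either.

\begin{theorem}\label{thm:few}
Assume that $\xi$ is bounded and sharp sub-Gaussian. If $|I|\to0$ and $n|I|^2\to\infty$, then
$$\frac1{n|I|}\log\P\big(N_n(I)\le n|I|^3\big)\to-\infty.$$
Moreover, the conclusion of Theorem \ref{thm:main}(a) fails on every sufficiently short arc of fixed length.
\end{theorem}

So above the scale $n^{-1/2}$, a Bernoulli polynomial has few roots at the Gaussian cost, but has no roots only at a superexponential cost. This contrasts with Theorem \ref{thm:gap}. We do not obtain a large deviation principle on the full period, and that problem remains open for Bernoulli coefficients.

We now describe the method. The use of stable and unstable intervals goes back to Nazarov and Sodin \cite{NS}, and Section \ref{sec:unstable} is a local version of the corresponding argument in \cite{NZ}. These papers then apply a concentration inequality. We instead use two comparisons with Gaussian coefficients, each of which loses only a factor $e^{o(n|I|)}$.

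The upper comparison bounds the joint density of about $n|I|/\pi$ slightly smoothed values of $P_n$. It combines exponential tilting, as in \cite{BCG}, with the Brascamp--Lieb inequality, used on the Fourier side as in \cite{Ba,RV}. For the lower comparison we construct a law under which each residue class of coefficients has exactly its original distribution, so that the whole deviation is carried by the dependence between classes. This is why only two moments are needed. The function $J$ is an entropy in the spirit of \cite{DV}, and we construct it directly. The role of \eqref{eqn:sharp} parallels its role for the top eigenvalue of Wigner matrices \cite{GH,AGH}.

\medskip
{\bf Notation.} We put $I=[x_0,x_0+\delta]$ and $T=n\delta$, and assume $\delta\to0$ and $T\to\infty$. All arguments apply along subsequences of $n$. The coefficient vector $X\in\R^{2n}$ has law $\mu$, and $f_X(t)=P_n(x_0+t/n)$. Over one period, $\int f_X^2\,dt=\pi|X|^2$. We write $N(f;B)$ for the number of zeros of $f$ in $B$, with multiplicity. The standard Gaussian measure in any dimension is $\gamma$, relative entropy is $D(\cdot\|\cdot)$, and $D(Z)$ is the relative entropy of the law of $Z$ with respect to $\gamma$. The constant $C$ may change from line to line.

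\section{Some supporting lemmas}

We begin with the deterministic side, and with the large sieve \cite[Theorem 7.7]{IK}.

\begin{theorem}\label{thm:sieve}
If the points $\theta_k\in\R/\Z$ are $\Delta$-separated, then
$\sum_k|\sum_{j=1}^Nz_je^{2\pi ij\theta_k}|^2\le(N+\Delta^{-1})\sum_j|z_j|^2$.
\end{theorem}

A real function of polynomial growth is \emph{band-limited} if its Fourier transform is supported in $[-1,1]$. Its local energy is
$$\CE_f(t)=\int_\R\frac{f(s)^2}{(1+|s-t|)^2}\,ds.$$

\begin{lemma}\label{lem:interp}
There are absolute constants $C$ and $A\ge1$ such that, for every band-limited $f$ and every interval $Q$ with $|Q|\ge1/2$,
\begin{equation}\label{eqn:deriv}
\sup_Q|f^{(r)}|^2\le C^{r+1}\int_Q\CE_f\qquad(r\ge0).
\end{equation}
If moreover $|Q|\ge1$ and $N(f;Q)\ge A|Q|$, then
\begin{equation}\label{eqn:crowd}
\sup_Q(|f|+|f'|)\le e^{-|Q|}\Big(\int_Q\CE_f\Big)^{1/2}.
\end{equation}
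\end{lemma}

\begin{proof}
We have $f^{(r)}=f*\phi^{(r)}$, where $\hat\phi$ is smooth, equals $1$ near $[-1,1]$ and is supported in $[-2,2]$. Since $|\phi^{(r)}(t)|\le C^{r+1}(1+|t|)^{-2}$, Cauchy--Schwarz gives $|f^{(r)}(t)|^2\le C^{r+1}\CE_f(t)$. Also $\CE_f(t)\le4\CE_f(t')$ when $|t-t'|\le1$, and \eqref{eqn:deriv} follows.

For \eqref{eqn:crowd}, interpolate $f$ at $r=\lceil A|Q|\rceil$ of its zeros and $f'$ at $r-1$ of its zeros. This bounds $|f|+|f'|$ on $Q$ by
$$\frac{2|Q|^r}{(r-1)!}\sup_Q|f^{(r)}|\le2r(e/A)^r\sup_Q|f^{(r)}|.$$
Apply \eqref{eqn:deriv} and take $A$ large.
\end{proof}

We will work with sequences of random band-limited functions on intervals $[0,T]$ with $T\to\infty$, and we suppress the index. Divide $[0,T]$ into $\lceil T\rceil$ equal \emph{cells}. We say that $f$ has \emph{bounded energy} if $\E\int_0^T\CE_f=O(T)$. This holds, for instance, if $\sup_a\E\int_a^{a+T}f^2=O(T)$. We write
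$$f\approx g\quad\text{if}\quad\E\int_0^T\min(1,|f-g|)=o(T).$$

\begin{lemma}\label{lem:C1}
If $f$ has bounded energy and $f\approx0$, then for each $\al>0$ the expected number of cells on which $\sup(|f|+|f'|)\ge\al$ is $o(T)$.
\end{lemma}

\begin{proof}
By \eqref{eqn:deriv}, all but $O(T/M)$ cells, in expectation, have $|f'|^2,|f''|^2\le M$. On such a cell, $\sup(|f|+|f'|)\ge\al$ forces $\int\min(1,|f|)\ge c(\al,M)>0$. Let $T\to\infty$ and then $M\to\infty$.
\end{proof}

Next we set up a sampling formula. For $0<\eps\le1/2$, let $w$ be the trapezoid function that equals $1$ on $[-1+\eps,1-\eps]$ and vanishes outside $[-1,1]$. Put
$$\psi(t)=\frac12\int w(\omega)e^{i\omega t}d\omega=\frac{\cos((1-\eps)t)-\cos t}{\eps t^2},\qquad g_y(t)=\sum_{j\in\Z}y_j\psi(t-\pi j).$$
A vector in $\R^K$ is regarded as a sequence supported on $\{1,\dots,K\}$. By the Plancherel and Poisson formulas,
\begin{equation}\label{eqn:sampling}
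\int_\R g_y^2\le\pi\sum_jy_j^2,\qquad\sum_je^{i\pi\omega j}\psi(t-\pi j)=w(\omega)e^{i\omega t}\quad(|\omega|\le1).
\end{equation}
Thus a trigonometric polynomial with frequencies at most $1-\eps$ equals $g_y$, where $y_j$ is its value at $\pi j$.

We call the parameters $(K,\eps)$ \emph{admissible} if $\eps\to0$ and $\eps\sqrt K\to\infty$. A random sequence $y$ is \emph{$K$-bounded} if $\sup_a\E\sum_{j=a+1}^{a+K}y_j^2=O(K)$.

\begin{lemma}\label{lem:local}
Let $(K,\eps)$ be admissible and let $y$ be $K$-bounded. Then $\sup_a\E\int_a^{a+\pi K}g_y^2=O(K)$. If in addition $\E\sum_{j=1}^Ky_j^2=o(K)$, then $g_y\approx0$ on $[0,\pi K]$.
\end{lemma}

\begin{proof}
We have $|\psi(t)|\le2/(\eps t^2)$. Hence the terms with $\pi j$ at distance more than $K$ from the interval contribute, at each point, a variable of $L^2$ norm at most $\sum_{l\ge1}CK/(\eps l^2K^2)=o(1)$. The other $O(K)$ terms are handled by \eqref{eqn:sampling}. This proves the first claim.

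For the second, the terms with $1\le j\le K$ are negligible by \eqref{eqn:sampling}. The remaining $O(K)$ nearby terms have expected $L^1$ norm on $[\sqrt K,\pi K-\sqrt K]$ at most $CK\int_{|t|\ge\sqrt K}|\psi|=o(K)$.
\end{proof}

On the probabilistic side, recall that relative entropy is convex, decreases under Markov kernels, and is superadditive when the reference measure is a product. For an event $\CA$, a random $Z\in\R^K$ and a fixed $v\in\R^K$,
\begin{gather}
\nu(\CA)\log\frac1{\nu'(\CA)}\le D(\nu\|\nu')+\log2,\label{eqn:ent}\\
\E|Z|^2\le4D(Z)+2K,\qquad D(Z-v)=D(Z)-\langle v,\E Z\rangle+|v|^2/2.\label{eqn:shift}
\end{gather}
Talagrand's inequality \cite{Ta} says that $Z$ can be coupled to a standard Gaussian vector $G$ with $\E|Z-G|^2\le2D(Z)$.

\section{Repulsion under bounded entropy}

A cell is \emph{$\al$-unstable} for $f$ if it contains a point where $|f|+|f'|\le\al$. Let $U_\al(f)$ be the number of such cells. We call $f$ \emph{tame} if it has bounded energy and
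$$\lim_{\al\to0}\limsup_{T\to\infty}\frac1T\E U_\al(f)=0.$$
By Lemma \ref{lem:C1}, if $f$ is tame, $g$ has bounded energy and $f\approx g$, then $g$ is tame.

\begin{theorem}\label{thm:repulsion}
If $(K,\eps)$ is admissible and $Z\in\R^K$ satisfies $D(Z)=O(K)$, then $g_Z$ is tame on $[0,\pi K]$.
\end{theorem}

\begin{proof}
Put $T=\pi K$, and extend $Z$ to a sequence $y$ on $\Z$ by independent standard Gaussians. By \eqref{eqn:shift} and Lemma \ref{lem:local}, both $g=g_y$ and $g_Z$ have bounded energy, and $g\approx g_Z$. So it suffices to treat $g$.

Suppose first that $Z$ is standard Gaussian. Then $g$ is stationary with spectral density $w^2/2$. Fix a smooth even $\chi\not\equiv0$ with $0\le\chi\le1_{[-1/2,1/2]}$. For $R$-separated points $t_1,\dots,t_r$,
$$\operatorname{Var}\sum_l\big(c_lg(t_l)+c_l'g'(t_l)\big)\ge\frac12\int\chi(\omega)\Big|\sum_l(c_l+i\omega c_l')e^{i\omega t_l}\Big|^2d\omega\ge c\sum_l(c_l^2+c_l'^2).$$
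The last step holds for a large absolute constant $R$, because the off-diagonal terms total $O(R^{-2})\sum_l(c_l^2+c_l'^2)$. Thus the vector $(g(t_l),g'(t_l))_{l\le r}$ has density at most $C^r$.

For $\sigma\le1\le M$, let $\CA$ be the event that $U_\al(g)\ge\sigma T$ and $\int_0^T\CE_g\le MT$. On $\CA$, by \eqref{eqn:deriv}, at least $\sigma T/2$ unstable cells have $|g'|,|g''|\le C\sqrt{M/\sigma}$. We can therefore find $r=\lfloor c\sigma T\rfloor$ points of $\al\Z\cap[0,T]$ that are $R$-separated and at which $|g|,|g'|\le C\al\sqrt{M/\sigma}$. There are at most $(C/(\al\sigma))^r$ choices for these points. Hence
$$\gamma(\CA)\le(C\al M/\sigma^2)^r.$$

For general $Z$, \eqref{eqn:ent} now gives $\lim_{\al\to0}\limsup\P(\CA)=0$. Since $\E U_\al(g)/T\le\sigma+C/M+2\P(\CA)$, we conclude by letting $\sigma\to0$ and $M\to\infty$.
\end{proof}

\section{Roots over unstable cells}\label{sec:unstable}

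We now show that the root count of a tame function is stable under the relation $\approx$.

\begin{prop}\label{prop:stable}
Let $f$ be tame on $[0,T]$, and write $N(f)=N(f;[0,T])$. Convergence below is in probability.
\begin{enumerate}[(i)]
\item We have $\P(N(f)\ge AT)\to0$.
\item If $B$ is a random union of cells with $\E|B|=o(T)$, then $N(f;B)/T\to0$.
\item If $g$ has bounded energy and $g\approx f$, then $(N(f)-N(g))/T\to0$.
\item If $\min(f,0)\approx0$, then $N(f)/T\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $N(f)\ge AT$ and $\int_0^T\CE_f\le e^T$, then every cell is $e^{-T/2}$-unstable by \eqref{eqn:crowd}. This has probability $o(1)$.

(ii) Fix $\tau\in(0,1)$, $M$ and $\al$. Choose $\ell\ge1$ so that $e^{-u}(20AMu/\tau)^{1/2}\le\al$ for all $u\ge\ell$. Suppose that $\int_0^T\CE_f\le MT$, that $B$ has at most $\tau T/(2A\ell)$ cells, and that $N(f;B)\ge\tau T$. Then the cells with at least $A\ell$ roots contain at least $\tau T/2$ roots in total.

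Call an interval $Q\subset[0,T]$ crowded if $|Q|\ge\ell$ and $N(f;Q)\ge A|Q|$. The union $\Omega$ of all crowded intervals contains those cells. A component $Q\ne[0,T]$ of $\Omega$ has $N(f;Q)\le A|Q|$, since otherwise it could be enlarged. Hence $|\Omega|\ge\tau T/(2A)$.

By the Vitali covering lemma there are disjoint crowded intervals of total length at least $\tau T/(10A)$. Those with $\int_Q\CE_f>20AM|Q|/\tau$ have total length at most $\tau T/(20A)$. On the others $|f|+|f'|\le\al$ by \eqref{eqn:crowd}. We have shown that
$$\P\big(N(f;B)\ge\tau T\big)\le o(1)+\frac CM+\P\Big(U_\al(f)\ge\frac{\tau T}{20A}\Big).$$
Let $T\to\infty$, then $\al\to0$, then $M\to\infty$.

(iii) Let $B$ consist of the cells that are $\al$-unstable for $f$ or on which $\sup(|f-g|+|f'-g'|)\ge\al/2$. If $\al\to0$ slowly, then $\E|B|=o(T)$ by Lemma \ref{lem:C1}. As $g$ is also tame, (ii) disposes of the roots of both functions in $B$.

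Consider a maximal run of cells outside $B$. There, all roots of $f$ and $g$ lie in $\{|f|<\al/2\}$. On each component of this set, $f'$ and $g'$ do not vanish. A component that does not reach an end of the run contains exactly one root of each function. So the two counts differ by at most $2$ on each run, and the expected number of runs is $o(T)$.

(iv) Suppose a cell is not $\al$-unstable and contains a root, and that $|f''|^2\le M$ on it and its two neighbors. Then these three cells contribute at least $c(\al,M)>0$ to $\int\min(1,|\min(f,0)|)$. Hence only $o(T)$ cells contain a root, in expectation, and (ii) applies.
\end{proof}

The next lemma passes from blocks to their union.

\begin{lemma}\label{lem:blocks}
Divide $[0,B\pi K]$ into $B$ blocks of length $\pi K\to\infty$, and let $N_b$ count the roots of $f$ in block $b$. Let $b$ be uniformly random. Suppose that $f((b-1)\pi K+\cdot)$ is tame on $[0,\pi K]$, and that $N_b/(\pi K)-x_b\to0$ in probability for some bounded numbers $x_1,\dots,x_B$. Then $f$ is tame on $[0,B\pi K]$, and
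$$\frac{N(f;[0,B\pi K])}{B\pi K}-\frac1B\sum_bx_b\to0\quad\text{in probability}.$$
\end{lemma}

\begin{proof}
Up to bounded factors, the two quantities in the definition of tameness are averages over the blocks, so $f$ is tame. All but $o(B)$ blocks, in expectation, have $N_b=(x_b+o(1))\pi K$. Apply Proposition \ref{prop:stable}(ii) to the cells that meet one of the other blocks or contain an endpoint of a block.
\end{proof}

\section{Comparison with Gaussian coefficients}

\subsection{Conditioning on a rare event}
The following estimate is proved in Appendix \ref{app:density}.

\begin{theorem}\label{thm:density}
Assume (H1) or (H2), let $K=O(T)$, and fix $\eta\in(0,1)$ and $R>0$. Let $V$ be a $K\times2n$ matrix with entries of size at most $n^{-1/2}$ and with $VV^t\preceq(1-\eta)\mathrm{Id}$. Let $G$ be an independent standard Gaussian vector. Then the density of
$$Z=VX+(\mathrm{Id}-VV^t)^{1/2}G$$
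with respect to $\gamma$ is at most $e^{o(K)}$ on the ball $|z|\le R\sqrt K$.
\end{theorem}

Given $\eps\to0$ with $\eps\sqrt T\to\infty$, put
$$M=\Big\lceil\frac{2n}{1-\eps}\Big\rceil,\qquad\kappa=\frac{2n}M,\qquad K=\Big\lceil\frac T{\pi\kappa}\Big\rceil.$$
Then $\kappa\le1-\eps$, $\kappa\to1$, $\pi K\sim T$, and $(K,\eps)$ is admissible.

\begin{prop}\label{prop:condition}
Assume (H1) or (H2), and let $\CA\subset\R^{2n}$ satisfy $\mu(\CA)\ge e^{-(c+o(1))T}$. Then there are coupled random vectors $X'\in\CA$ and $Z\in\R^K$ such that, with $h(t)=f_{X'}(\kappa t)$ and $y_j=h(\pi j)$:
\begin{enumerate}[(i)]
\item $Z$ has a bounded density with respect to $\gamma$, and $D(Z)\le(c+o(1))\pi K$;
\item $y$ is $K$-bounded, and $\E\sum_{j=1}^K(y_j-Z_j)^2=o(K)$;
\item $h\approx g_Z$ on $[0,\pi K]$, and both functions are tame.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V_0X=(f_X(\pi\kappa j))_{j=1}^K$. Since $M>2n$, we have $\sum_{j=1}^Mf_X(\pi\kappa j)^2=|X|^2/\kappa$, so $\kappa V_0V_0^t\preceq\mathrm{Id}$. The rows of $V_0$ are unit vectors with entries at most $n^{-1/2}$.

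For a unit vector $v$, the vector $\sqrt KV_0^tv$ has squared norm at most $2K$ and entries at most $K/\sqrt n$. Under (H2) these entries tend to zero. So under either hypothesis $\E e^{\sqrt K\langle v,V_0X\rangle}\le e^{2K}$. A $1/2$-net of the sphere gives
$$\P(|V_0X|\ge u\sqrt K)\le5^Ke^{2K-uK/2}.$$
Therefore $\E(|V_0X|^2\mid X\in\CA)=O(K)$. The same bound holds for any $K$ consecutive samples.

Apply Theorem \ref{thm:density} with $V=\sqrt{\kappa(1-\eta)}\,V_0$, letting $\eta\to0$ and $R\to\infty$ so slowly that its conclusion persists. We have $\operatorname{tr}(\mathrm{Id}-VV^t)=K(1-\kappa(1-\eta))=o(K)$. Hence
$$\E\big(|Z-V_0X|^2\mid X\in\CA\big)=o(K).$$
In particular $|Z|\le R\sqrt K$ with conditional probability $1-o(1)$. Condition $(X,Z)$ on both $X\in\CA$ and $|Z|\le R\sqrt K$. The density of $Z$ becomes at most $e^{cT+o(K)}$, which gives (i), and we also have (ii). Since $h=g_y$, part (iii) follows from Lemma \ref{lem:local} and Theorem \ref{thm:repulsion}.
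\end{proof}

\subsection{Prescribing the polynomial on blocks}
In the opposite direction $\xi$ is arbitrary. For a set $S$ of coordinates, $X_S$ denotes $X$ with the other coordinates set to zero.

\begin{prop}\label{prop:tile}
Fix $K$, $\eps$ and $C_*$, and put $B=\lceil T/(\pi K)\rceil$. Let $Z^{(1)},\dots,Z^{(B)}\in\R^K$ be independent and centered, with densities of $L^2(\gamma)$ norm at most $C_*$. Let $y$ be the $2n$-periodic sequence that begins with these vectors and is completed by independent standard Gaussians. Then there is a random $X'\in\R^{2n}$, coupled to $y$, such that:
\begin{enumerate}[(i)]
\item $D(X'\|\mu)\le\sum_bD(Z^{(b)})$;
\item $\E\int_0^{B\pi K}(f_{X'}-g_y)^2\le(C\eps+o(1))T$, with $C$ absolute;
\item $\E f_{X'_S}(t)^2\le L|S|/n$ for all $S$ and $t$, where $L\le\min(\delta^{-1/2},T^{1/2})$.
\end{enumerate}
The $o(1)$ is uniform over the laws of the $Z^{(b)}$.
\end{prop}

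\begin{proof}
{\bf A Gaussian model.} Put $\hat y(k)=\frac1{2n}\sum_{j=1}^{2n}y_je^{-i\pi kj/n}$. By \eqref{eqn:sampling},
$$g_y(t)=\sum_{|k|<n}w(k/n)\hat y(k)e^{ikt/n}.$$
Remove the constant term, and add an independent Gaussian polynomial whose $k$-th pair of coefficients has variance $1-w(k/n)^2$. Write the result as $f_Y$ with $Y\in\R^{2n}$. Both modifications are small, and
\begin{equation}\label{eqn:Y}
\sup_t\E(f_Y(t)-g_y(t))^2\le C\eps+o(1).
\end{equation}
Let $\mathbf Z\in\R^{BK}$ be the concatenation of the $Z^{(b)}$. Then $Y$ is a linear function of $\mathbf Z$ plus an independent centered Gaussian vector. If $\mathbf Z$ were standard Gaussian, $Y$ would be too. Hence $D(Y)\le\sum_bD(Z^{(b)})$.

{\bf Residue classes are nearly Gaussian.} Fix $L\ge4$. Divide the pairs of coefficients into $L$ classes according to $k$ modulo $L$. On a class $\Gamma$ we have, in law,
$$Y_\Gamma=W\mathbf Z+(\mathrm{Id}-WW^t)^{1/2}G$$
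for some matrix $W$. By Theorem \ref{thm:sieve}, for large $n$,
$$|Wz|^2\le\frac1n\sum_{k\in\Gamma}\Big|\sum_{j=1}^{BK}z_je^{-i\pi kj/n}\Big|^2\le\Big(\frac{BK}n+\frac2L\Big)|z|^2\le s|z|^2,\qquad s:=\frac3L.$$
So $Y_\Gamma$ is the image of $\sqrt s\,\mathbf Z+\sqrt{1-s}\,G'$ under the Markov kernel
$$z\mapsto s^{-1/2}Wz+(\mathrm{Id}-WW^t/s)^{1/2}G'',$$
which takes $\gamma$ to $\gamma$.

Passing from $Z^{(b)}$ to $\sqrt sZ^{(b)}+\sqrt{1-s}\,G$ multiplies the Hermite component of degree $r$ of the density by $s^{r/2}$. The component of degree one vanishes, because $Z^{(b)}$ is centered. The resulting $\chi^2$ divergence from $\gamma$, which bounds the entropy, is thus at most $s^2C_*^2$. It follows that $D(Y_\Gamma)\le Bs^2C_*^2$. By Talagrand's inequality, each $Y_\Gamma$ can be coupled to a standard Gaussian vector $G_\Gamma$ so that
\begin{equation}\label{eqn:tal}
\sum_\Gamma\E|Y_\Gamma-G_\Gamma|^2\le18C_*^2B/L.
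\end{equation}

{\bf Each class can be given its true law.} We claim that $G_\Gamma$ can be coupled to a copy $X'_\Gamma$ of $X_\Gamma$ so that
\begin{equation}\label{eqn:clt}
\sup_{0\le t\le2T}\E\big(f_{G_\Gamma}(t)-f_{X'_\Gamma}(t)\big)^2=o(1).
\end{equation}
Split $\Gamma$ into runs of $m=\lceil\delta^{-1/2}\rceil$ consecutive indices. One shorter run may remain, and it contributes $O(m/n)$ to \eqref{eqn:clt}. Put $\zeta_k=(a_k-ib_k)e^{ikx_0}$. A run starting at $k_0$ contributes to $f_X(t)$ the amount
$$n^{-1/2}\operatorname{Re}\Big(e^{ik_0t/n}\sum_k\zeta_k\Big),$$
up to a centered error of variance $O((mL\delta)^2m/n)=o(m/n)$.

As vectors in $\R^2$, the $\zeta_k$ are independent and centered, with identity covariance and identically distributed norms. By Lindeberg's theorem and the convergence of second moments, $m^{-1/2}\sum\zeta_k$ tends to a standard Gaussian in the quadratic Wasserstein distance, uniformly in $k_0$ and $x_0$. Couple each run with its Gaussian counterpart so that these sums are optimally coupled, independently over the runs. The differences are independent and centered, each of variance $o(m/n)$. This proves \eqref{eqn:clt}.

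{\bf Conclusion.} Composing the two couplings gives a Markov kernel that takes the law of $Y_\Gamma$ to the law of $X_\Gamma$. Apply these kernels to the classes of $Y$, independently given $Y$, and call the result $X'$. The product of the kernels takes $\bigotimes_\Gamma\operatorname{law}(Y_\Gamma)$ to $\mu$. Therefore
$$D(X'\|\mu)\le D\Big(Y\,\Big\|\bigotimes_\Gamma\operatorname{law}(Y_\Gamma)\Big)=D(Y)-\sum_\Gamma D(Y_\Gamma)\le D(Y),$$
which is (i). By \eqref{eqn:Y}, \eqref{eqn:tal} and \eqref{eqn:clt}, the left side of (ii) is at most $CT(\eps+C_*^2/L+L^2o(1))$. Now let $L\to\infty$ slowly. Within each class the entries of $X'$ are i.i.d. copies of $\xi$, so (iii) follows from Cauchy--Schwarz over the classes.
\end{proof}

We will use this proposition as follows. We are given an admissible sequence of parameters $(K,\eps)$, each with its own $C_*$, and the block laws satisfy $D(Z^{(b)})=O(K)$ uniformly in $b$. As $n\to\infty$, we move along this sequence so slowly that $K=o(T)$ and the left side of (ii) is $o(T)$.

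By \eqref{eqn:shift} the sequence $y$ is $K$-bounded, so Lemma \ref{lem:local} and (ii) give $\E\int_0^{B\pi K}f_{X'}^2=O(T)$. By (iii), the values of $f_{X'}$ outside this interval contribute $O(L\log T)=o(T)$ to $\E\int_0^{B\pi K}\CE_{f_{X'}}$. Thus, by Lemma \ref{lem:local} again, for a uniformly random $b$,
\begin{equation}\label{eqn:tile}
f_{X'}((b-1)\pi K+\cdot)\ \text{ has bounded energy and is }\approx g_{Z^{(b)}}\text{ on }[0,\pi K].
\end{equation}

\section{Proof of the main results}

A \emph{pattern of density $x$ and cost $c$} is an admissible sequence $(K,\eps)$ together with random vectors $Z\in\R^K$, each having a bounded density with respect to $\gamma$, such that
$$\limsup\frac{D(Z)}{\pi K}\le c\qquad\text{and}\qquad\frac{N(g_Z;[0,\pi K])}{\pi K}\to x\ \text{ in probability}.$$
Define $J(x)$ as the infimum of the costs of patterns of density $x$. A diagonal argument shows that the infimum is attained when finite, and that $J$ is lower semicontinuous. Patterns are tame by Theorem \ref{thm:repulsion}, so $J=\infty$ on $(A,\infty)$ by Proposition \ref{prop:stable}(i). Hence $J$ has compact level sets.

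\subsection{The upper bound}\label{sub:upper}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Suppose that $\P(N_n(I)/T\in F)\ge e^{-(c+o(1))T}$ along a subsequence. We must show that $\inf_FJ\le c$. Propositions \ref{prop:condition} and \ref{prop:stable}(i) show that the event $N_n(I)\ge2AT$ cannot have probability $e^{-O(T)}$ along any subsequence. By compactness, after passing to a further subsequence, there are $x\in F$ and $\sigma\to0$ with
\begin{equation}\label{eqn:point}
\P\big(|N_n(I)/T-x|\le\sigma\big)\ge e^{-(c+o(1))T}.
\end{equation}
Apply Proposition \ref{prop:condition} to this event. The function $h$ has $(x+o(1))T$ roots in $[0,T/\kappa]$, and this interval differs from $[0,\pi K]$ by $O(1)$ cells. By Proposition \ref{prop:stable}(ii) and (iii), $Z$ is a pattern of density $x$ and cost $c$. So $J(x)\le c$.
\end{proof}

\subsection{The lower bound}\label{sub:lower}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
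Let $x\in O$ with $J(x)<\infty$, and take a pattern $Z$ of density $x$ and cost $J(x)$. Multiplying $Z$ by an independent random sign makes it centered, keeps the roots, and does not increase the entropy. Apply Proposition \ref{prop:tile} with i.i.d. copies of $Z$ on the blocks, moving slowly along the pattern. Then
$$D(X'\|\mu)\le(J(x)+o(1))T.$$
By \eqref{eqn:tile} and Proposition \ref{prop:stable}(iii), $f_{X'}$ is tame on a random block and has root density $x+o(1)$ there, with probability $1-o(1)$. Lemma \ref{lem:blocks} and Proposition \ref{prop:stable}(ii) give $N(f_{X'};[0,T])/T\to x$ in probability. By \eqref{eqn:ent}, $\P(N_n(I)/T\in O)\ge e^{-(J(x)+o(1))T}$.
\end{proof}

\subsection{The rate function}

Let $J(x)$ and $J(x')$ be finite, and take $\xi$ Gaussian. By the lower bound, \eqref{eqn:point} holds with $c=J(x)$ if $\sigma\to0$ slowly, and likewise for $x'$. Section \ref{sub:upper} then gives optimal patterns for $x$ and $x'$ with the same $(K,\eps)$. Repeat Section \ref{sub:lower}, using the first pattern on a proportion $\lambda$ of the blocks and the second on the rest. Comparison with the upper bound gives
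$$J(\lambda x+(1-\lambda)x')\le\lambda J(x)+(1-\lambda)J(x').$$

Next, $g_*(t)=\sum_jG_j\sin(t-\pi j)/(t-\pi j)$ is the sinc process when the $G_j$ are i.i.d. standard Gaussians. Its zero density tends to $1/(\pi\sqrt3)$ by Rice's formula and the ergodic theorem, and $\E(g_*(t)-g_G(t))^2\le\eps$. If $D(Z)=o(K)$, then Talagrand's inequality and Lemma \ref{lem:local} give a coupling with $g_Z\approx g_*$. By Proposition \ref{prop:stable}(iii), $J$ vanishes exactly at $1/(\pi\sqrt3)$.

Finally, for Gaussian $\xi$ and fixed $T$, the function $f_X$ converges in law to $g_*$ in $C^1[0,T]$. Almost surely $g_*$ has no multiple zero and no zero at an endpoint, so the root counts converge in total variation. Given $T\to\infty$, choose $n\ge T^2$ so large that the total variation distance is below $e^{-T^2}$. This transfers the large deviation principle to $g_*$ and completes the proof of Theorem \ref{thm:main}.

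\subsection{Laws that are not sharp sub-Gaussian}

When \eqref{eqn:sharp} fails, a shift in the mean of a few coefficients is cheaper than it is for Gaussians. To exploit this we need an optimal pattern of density zero that has a nonzero mean.

\begin{lemma}\label{lem:positive}
There are $m_0>0$, an admissible sequence $(K',\eps)$ and vectors $W\in\R^{K'}$ with bounded densities such that
$$D(W)\le(J(0)+o(1))\pi K',\qquad\min(g_W,0)\approx0,\qquad|\E W-m_0\mathbf1|^2=o(K').$$
\end{lemma}

\begin{proof}
For Gaussian $\xi$ and some $\sigma\to0$, the event $N_n(I)\le\sigma T$ has probability at least $e^{-(J(0)+o(1))T}$. Choose $K'\to\infty$ with $K'\sigma\to0$ and $K'=o(T)$, and put $\eps=K'^{-1/4}$. Let $h,y,Z$ be given by Proposition \ref{prop:condition} for this event. Let $a$ be uniform on $\{0,\dots,K-K'\}$, let $s=\pm1$ be the sign of $h(\pi a)$, and put
$$W'=(Z_{a+j})_{j=1}^{K'},\qquad W=sW'.$$

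The windows $\{a+1,\dots,a+K'\}$ split into $K'$ families of disjoint sets. Superadditivity and convexity then give $D(W')\le K'D(Z)/(K-K'+1)$. The vectors $W$ and $W'$ have the same symmetrization, so $W$ has a bounded density and $D(W)\le D(W')+\log2$. This is the first claim.

With probability $1-o(1)$, $h$ has no root in $[\pi a,\pi(a+K')]$. Also $g_W\approx s\,h(\pi a+\cdot)$ on $[0,\pi K']$ by Lemma \ref{lem:local}. This gives the second claim.

By the second moment bounds in Proposition \ref{prop:condition}(ii), both $\E W_j$ and $\E|W_j|$ equal $K^{-1}\sum_{i\le K}\E|y_i|+o(1)$, uniformly in $j\le K'$. Let $m_0$ be a subsequential limit of this bounded quantity. If $m_0=0$, the laws of the $W_j$ would tend to a point mass, and superadditivity would force $D(W)/K'\to\infty$. So $m_0>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Choose $t$ and $M$ with $\E e^{t\xi}1_{|\xi|\le M}>e^{t^2/2}$. Let $\mu_1$ be the law of $\xi$ reweighted by $e^{t\xi}1_{|\xi|\le M}$, and let $v$ be its mean. Its relative entropy $D_1$ with respect to the law of $\xi$ satisfies
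$$D_1<tv-t^2/2\le v^2/2.$$
In particular $v\ne0$, and so $D_1>0$.

{\bf A cheap signal.} For $S\subset[1,\sqrt\delta\,n]$ put $H=vn^{-1/2}\sum_{k\in S}\cos kx$, viewed as a function of $t$ through $x=x_0+t/n$. We claim that for some $c_1>0$ and all large $n$, we can choose $S$ so that
\begin{equation}\label{eqn:gain}
\frac1{2\pi}\int_0^T\min(H^2,m_0^2)\,dt-D_1|S|\ge c_1T.
\end{equation}

Fix $R$ and $\beta$, and put $\ell=\lceil R/\delta\rceil$. Take $\lfloor\sqrt\delta\,n/\ell\rfloor$ disjoint runs of $\ell$ consecutive integers in $[1,\sqrt\delta\,n]$, and include each in $S$ independently with probability $\beta\sqrt\delta$. Then $\E|S|\sim\beta T$. The expected number of chosen runs is $q\sim\beta n\delta^2/R$, which tends to infinity.

Write $H=\E H+H_0$. Over one period, $\int(\E H)^2dt=o(T)$ and $\E\int H_0^2\,dt\sim\pi v^2\beta T$. Each run contributes at most $d(x)=|v|n^{-1/2}\min(\ell,\pi/|x|)$ in absolute value, for $|x|\le\pi$. Hence $\E H_0^2\le qd^2$ and $\E H_0^4\le(3q^2+q)d^4$. Integrating,
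$$\E\int_{\delta/2<|x|\le\pi}H_0^2\,dt\le\frac{Cv^2\beta T}R,\qquad\E\int_{|x|\le\pi} H_0^4\,dt\le Cv^4\beta^2RT.$$
Since $\min(u^2,m_0^2)\ge u^2-u^4/m_0^2$, the left side of \eqref{eqn:gain} has expectation at least
$$\beta T\Big(\frac{v^2}2\Big(1-\frac CR-\frac{Cv^2\beta R}{m_0^2}\Big)-D_1-o(1)\Big).$$
Taking $R$ large and then $\beta$ small proves the claim. Fix such a set $S$. By \eqref{eqn:gain}, $|S|=O(T)$. So over one period $\int H^2dt=O(T)$ and $\int H'^2dt=O(\delta T)$.

{\bf Aligning the blocks with the signal.} Take $W$ from Lemma \ref{lem:positive}, and write $K$ for $K'$. We move along this sequence slowly, so that also $K^2\delta\to0$. Let $h_b$ be the average of $H$ on block $b$. Then $\sum_b\int_{\text{block }b}(H-h_b)^2=o(T)$.

Let $\tau_b$ be the point of $[-1,1]$ nearest to $h_b/m_0$. Take independent signs $s_b$ with $\E s_b=\tau_b$ and independent copies $W_b$ of $W$, and put
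$$Z^{(b)}=s_bW_b-\tau_b\E W.$$
These vectors are centered. For each fixed term of the sequence $W$, their densities are bounded in $L^2(\gamma)$ uniformly in $b$. By convexity and \eqref{eqn:shift}, $D(Z^{(b)})\le D(W)-\tau_b^2|\E W|^2/2$. Since $\tau_b^2m_0^2=\min(h_b^2,m_0^2)$,
$$\sum_bD(Z^{(b)})\le(J(0)+o(1))T-\frac1{2\pi}\int_0^T\min(H^2,m_0^2)\,dt.$$

Let $X'$ be given by Proposition \ref{prop:tile}. Form $X''$ by replacing the cosine coefficients with $k\in S$ by independent samples from $\mu_1$. By \eqref{eqn:gain},
$$D(X''\|\mu)\le D(X'\|\mu)+D_1|S|\le(J(0)-c_1+o(1))T.$$
By Proposition \ref{prop:tile}(iii), $\sup_t\E(f_{X''}-f_{X'}-H)^2=O(L\delta)=o(1)$. So on a uniformly random block $b$, the function $f_{X''}$ has bounded energy. By \eqref{eqn:tile}, Lemma \ref{lem:local} and the identity $\sum_j\psi(t-\pi j)=1$,
$$f_{X''}((b-1)\pi K+\cdot)\approx g_{Z^{(b)}+h_b\mathbf1}\approx s_bg_{W_b}+(h_b-\tau_bm_0).$$

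The vector $Z^{(b)}+h_b\mathbf1$, with $b$ random, has entropy $O(K)$ by convexity and \eqref{eqn:shift}. So these functions are tame. The constant $h_b-\tau_bm_0$ is either zero or has the sign $s_b$. Therefore Proposition \ref{prop:stable}(iv) applies to $s_bf_{X''}$ on the random block. By Lemma \ref{lem:blocks}, $f_{X''}$ has $o(T)$ roots in $[0,T]$ with probability $1-o(1)$.

The stated bound now follows from \eqref{eqn:ent}, with $c=J(0)-c_1$. It contradicts the conclusion of Theorem \ref{thm:main}(b) for $F=[0,x]$ with $x$ small, because $J$ is lower semicontinuous.
\end{proof}

\subsection{Very few roots}

Here we bound an $L^1$ norm by the number of sign changes, a device familiar from Littlewood's problem on cosine polynomials \cite{Sa}.

\begin{proof}[Proof of Theorem \ref{thm:few}]
Suppose that $N_n(I)\le m:=n\delta^3$. Let $\phi$ be the tent function of height one on $I$, and put $u=\phi\operatorname{sgn}P_n$. Then
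$$\|u\|_2^2\le\delta,\qquad\|u(\cdot+z)-u\|_2^2\le C(m|z|+z^2/\delta).$$
Taking $z=1/Q$ and using Parseval and Cauchy--Schwarz, we get
$$\sum_{Q<k\le2Q}|\hat u(k)|\le C\big(\sqrt m+(Q\delta)^{-1/2}\big).$$
The terms with $k\le Q_0:=\max(1/\delta,n\delta^2)$ contribute at most $C\sqrt{Q_0\delta}\le C(1+\sqrt m)$. There are $O(\log(1/\delta))$ dyadic ranges between $Q_0$ and $n$. As the coefficients are bounded,
$$\frac1\delta\int|P_n|\phi=\frac1\delta\int P_nu\le\frac C{\delta\sqrt n}\sum_{k\le n}|\hat u(k)|\le\frac C{\delta\sqrt n}+C\sqrt\delta\log\frac1\delta\to0.$$
If the event had probability $e^{-O(T)}$ along a subsequence, Proposition \ref{prop:condition} would give a tame function $h$ with $h\approx0$. This is impossible by Lemma \ref{lem:C1}, which proves the first claim.

Suppose next that the conclusion of Theorem \ref{thm:main}(a) held for fixed arcs $I_j$ with $|I_j|\to0$. Apply it with $O=[0,|I_j|^2)$. We obtain $n_j$ with $n_j|I_j|^2\ge j$ and
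$$\P\big(N_{n_j}(I_j)\le n_j|I_j|^3\big)\ge e^{-(J(0)+1)n_j|I_j|}.$$
This contradicts the first claim.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:density}}\label{app:density}

We use Ball's form of the Brascamp--Lieb inequality \cite{Ba}. If unit vectors $e_i\in\R^K$ and weights $c_i>0$ satisfy $\sum c_ie_ie_i^t=\mathrm{Id}$, then for nonnegative integrable functions $F_i$,
\begin{equation}\label{eqn:BL}
\int_{\R^K}\prod_iF_i(\langle e_i,y\rangle)^{c_i}\,dy\le\prod_i\Big(\int_\R F_i\Big)^{c_i}.
\end{equation}

Let $p$ be the Lebesgue density of $Z$, let $u_i$ be the columns of $V$, and put $\Sigma=\mathrm{Id}-VV^t$. Note that $|u_i|^2\le K/n\to0$. Fix $z$ with $|z|\le R\sqrt K$, and put $\theta_i=\langle u_i,z\rangle$. Under (H2), $\max_i|\theta_i|\le RK/\sqrt n\to0$. So under either hypothesis,
$$\E e^{\langle z,Z\rangle}=e^{\langle z,\Sigma z\rangle/2}\prod_i\E e^{\theta_i\xi}\le e^{|z|^2/2+o(K)}.$$
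Let $p_z$ be the probability density proportional to $e^{\langle z,y\rangle}p(y)$. Then
\begin{equation}\label{eqn:tilt}
p(z)\le e^{-|z|^2/2+o(K)}p_z(z).
\end{equation}
Let $\varphi_\theta$ be the characteristic function of the law of $\xi$ tilted by $e^{\theta\xi}$. By Fourier inversion,
$$p_z(z)\le(2\pi)^{-K}\int e^{-\langle y,\Sigma y\rangle/2}\prod_i|\varphi_{\theta_i}(\langle u_i,y\rangle)|\,dy.$$

Write $\Sigma-\eta\,\mathrm{Id}=\sum_lv_lv_l^t$, so that $\sum u_iu_i^t+\sum v_lv_l^t=(1-\eta)\mathrm{Id}$. To each nonzero vector $u$ among the $u_i$ and $v_l$, assign the direction $u/|u|$ and the weight $c=|u|^2/(1-\eta)$. The weights sum to $K$. The integrand then has the form in \eqref{eqn:BL}, with the function $e^{-s^2/2}$ for each $v_l$, and with
$$F_i(s)=\big|\varphi_{\theta_i}\big(\sqrt{(1-\eta)c_i}\,s\big)\big|^{1/c_i}e^{-\eta s^2/2}$$
for each $u_i$.

We always have $\int F_i\le\sqrt{2\pi/\eta}$. As $\theta\to0$, the tilted laws have variance tending to one and bounded third moments. So $F_i(s)\to e^{-s^2/2}$ as $(\theta_i,c_i)\to(0,0)$. By dominated convergence, for each $\sigma>0$ there is $\tau>0$ such that $\int F_i\le e^\sigma\sqrt{2\pi}$ whenever $|\theta_i|\le\tau$ and $c_i\le\tau$. For large $n$ every $c_i$ is at most $\tau$. Since $\sum\theta_i^2\le|z|^2$, the remaining indices have total weight
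$$\sum_{|\theta_i|>\tau}c_i\le\max_ic_i\cdot\frac{|z|^2}{\tau^2}=o(K).$$
Thus \eqref{eqn:BL} gives $p_z(z)\le(2\pi)^{-K/2}e^{\sigma K+o(K)}$, uniformly in $z$. As $\sigma$ is arbitrary, the theorem follows from \eqref{eqn:tilt}. \qed

\end{document}
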